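\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbH{\mathbb H}
\newcommand\CP{\mathbb{CP}}
\newcommand\fa{\mathfrak a}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fn{\mathfrak n}
\newcommand\fq{\mathfrak q}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\fS{\mathfrak S}
\newcommand\fT{\mathfrak T}
\newcommand\fso{\mathfrak{so}}
\newcommand\fco{\mathfrak{co}}
\newcommand\fsu{\mathfrak{su}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fspin{\mathfrak{spin}}
\newcommand\fkil{\mathfrak{kill}}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\half[1]{\lfloor #1/2\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
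\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Highly symmetric conformal structures]{Highly symmetric conformal structures in Riemannian and Lorentzian signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq4$, we determine all dimensions that the symmetry algebra of a non-flat Riemannian or Lorentzian conformal $n$-manifold can have, both globally and locally, and we classify the submaximally symmetric structures. For $n\geq7$, we find the optimal threshold, of order $n^2/4$, above which the structure generically splits off a space form. The main tools are an estimate for compact linear Lie algebras in terms of Coxeter numbers, the isotropy representation at a generic point, and a criterion for recognizing plane waves.
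\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,[g])$ be a connected conformal manifold with $n\geq4$, and let $d$ be the dimension of its Lie algebra $\ff=\mathfrak{inf}([g])$ of conformal vector fields. If $[g]$ is not locally conformally flat, then $d$ lies well below the value $\binom{n+2}{2}$ of the flat model. Completing the work of Kruglikov and The \cite{KT}, Doubrov and The \cite[Thm.~1.1]{DT} proved that its largest value in Riemannian and Lorentzian signatures is
\[
\fS(n)=\begin{cases}\binom{n-1}{2}+3,&\text{Riemannian, } n\neq4,6;\\[2pt]
\frac{n^2}{4}+n,&\text{Riemannian, } n=4,6;\\[2pt]
\binom{n-1}{2}+4,&\text{Lorentzian.}\end{cases}
\]
This locates the first gap and leaves open the question: {\em Which values $d\leq\fS(n)$ occur, and what are the structures for which $d$ is large?}

To state the answer, put $T(m)=\frac{m(m+1)}2$ and $w(k)=\frac{k(k+3)}2$. Allowing empty sums, define
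\begin{align*}
\cR(N)&=\Big\{\textstyle\sum_i T(m_i)+8a+35b\ \Big|\ m_i\geq1,\ a,b\geq0,\ \sum_i m_i+4a+10b\leq N\Big\},\\
\cL(N)&=\Big\{\textstyle\sum_i w(k_i)+\epsilon\ \Big|\ k_i\geq1,\ \epsilon\in\{1,2,3\},\ \sum_i k_i\leq N\Big\}.
\end{align*}
Let $\cL^\circ(N)\subset\cL(N)$ be defined in the same way, but with $\epsilon\geq2$ required whenever $\sum_i k_i=N$.

\begin{theorem}\label{T:dims}
Let $n\geq4$ and $0\leq d\leq\fS(n)$. Then $d$ is the symmetry dimension of a connected, not conformally flat, conformal $n$-manifold if and only if the following condition holds:
\[
\begin{array}{c|c|c}
&\text{Riemannian}&\text{Lorentzian}\\ \hline
\text{smooth}&d\in\cR(n),\ (n,d)\neq(4,7)&d\in\{0\}\cup\cL(n-2)\\
\text{analytic, simply connected}&d\in\cR(n),\ (n,d)\neq(4,7)&d\in\{0\}\cup\cL^\circ(n-2)
\end{array}
\]
\end{theorem}

On a simply connected analytic manifold every germ of a symmetry extends, so the second row solves the local problem. The rows really differ: the Lorentzian value $d=119$ for $n=19$ occurs only in the first. For $n\leq12$, the values missing below $\fS(n)$ are:
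\[
\begin{array}{c|c|c|c|c|c|c|c|c}
n&4&5&6&7,8&9&10&11&12\\ \hline
\text{Riemannian}&7&-&14&-&26&33&41,43,44&50,52,53,54\\
\text{Lorentzian}&-&-&-&-&-&-&44&53,54
\end{array}
\]

Our second result describes the geometry in roughly the upper half of the range of $d$.

\begin{theorem}\label{T:split}
Let $n\geq7$, and define $\fT(n)$ by
\[
\begin{array}{c|c|c}
&\text{Riemannian}&\text{Lorentzian}\\ \hline
n\text{ odd}&(n+1)^2/4&(n+1)^2/4\\
n\text{ even}&n^2/4+n&n^2/4+2
\end{array}
\]
If $d>\fT(n)$, then near each point of a dense open subset of $M$, the class $[g]$ contains a product metric, one factor of which is a Riemannian space form of dimension $k\geq\lfloor\frac{n-1}2\rfloor$. In Riemannian signature, one can take $k>\frac n2$. All four thresholds are optimal, even for the existence of such a factor with $k\geq3$.
\end{theorem}

Optimality is shown by $\CP^l$, by $\CP^l\times\bbR$ with a spacelike or timelike line, and by $\CP^l\times\bbR^{1,1}$. For these symmetric spaces the squared norm of the Weyl tensor is a nonzero constant, so all local conformal fields are Killing, and $d=\fT(n)$. Their isotropy algebras $\fu(l)$ and $\fu(l)\times\fso(1,1)$ do not contain the rotation algebra of any spacelike $3$-plane, so no such factor exists.

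At the top of the range we obtain explicit models, valid at every point.

\begin{theorem}\label{T:models}
Let $n\geq4$. If $[g]$ is not conformally flat and $d=\fS(n)$, then the Weyl tensor vanishes nowhere, $\ff$ is transitive, and $M$ is everywhere locally conformal to one of the following.
\begin{enumerate}
\item Riemannian signature:
\begin{enumerate}
\item $n\neq4,6$: a product of space forms $M^2(\kappa_1)\times M^{n-2}(\kappa_2)$ with $\kappa_1+\kappa_2\neq0$;
\item $n=4,6,8$: a non-flat complex space form;
\item $n=5$: a metric $g_0+\eta^2$ on a line bundle over a complex space form $(M_0^4,g_0,\omega)$, where $\eta$ is a connection form with $d\eta\in\bbR\omega$.
\end{enumerate}
\item Lorentzian signature: a plane wave $2\,du\,dv+\langle\Lambda(u)y,y\rangle du^2+|dy|^2$, $y\in\bbR^{n-2}$, with
\begin{enumerate}
\item $n\geq5$: $\Lambda=\operatorname{diag}(\alpha,\beta,\dots,\beta)$ for constants $\alpha\neq\beta$;
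\item $n=4$: $\Lambda(u)=e^{uF}\Lambda(0)e^{-uF}$, where $F$ is skew and $\Lambda(0)$ is symmetric and not scalar.
\end{enumerate}
\end{enumerate}
Conversely, every metric in this list that is not conformally flat has a local symmetry algebra of dimension $\fS(n)$. In {\rm(2a)}, the pair $(\alpha,\beta)$ up to a positive factor is a complete local invariant.
\end{theorem}

The continuous moduli here contrast with the complex and split-real parabolic geometries of rank at least three, for which there are at most two submaximal models of each harmonic curvature type \cite{The}.

The Riemannian statements have classical counterparts for groups. Nagano \cite{Nag} reduced conformal transformations to isometries on the set where the Weyl tensor is nonzero. Mann \cite{Mann1,Mann2} found gaps in the dimensions of compact transformation groups, governed by sums of triangular numbers, with exceptions coming from $\CP^2$, $\CP^5$ and $G_2/{\rm SU}(3)$. The presence of a large rotation factor in a large isotropy group goes back to W.-C.~Hsiang and W.-Y.~Hsiang \cite{HH,Hs}; see Cattani--Mann \cite{CM} for homogeneous spaces and the bound $n^2/4+n$. What has to be added in this signature is the treatment of incomplete vector fields, of the zeros of the Weyl tensor, and of exact realization.

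The main novelty lies in the Lorentzian statements. The three largest dimensions of Lorentzian isometry groups were studied in \cite{Pat}. Alekseevsky--Galaev \cite{AG} and Leistner--Mehidi--Zeghib \cite{LMZ} showed that non-flat essential homogeneous conformal structures are plane waves, and the conformal algebras of plane waves were computed by Holland--Sparling \cite{HS}. Combined with \cite{DT}, these results give another route to the local form of the models in Theorem \ref{T:models}(2). Theorems \ref{T:dims} and \ref{T:split} assume neither homogeneity nor essentiality. We do not treat the other signatures.

Section \ref{S:subalg} describes the possible isotropy algebras, and Section \ref{S:products} turns rotational isotropy into a product decomposition. The three theorems are proved in Section \ref{S:Riem} for Riemannian signature and in Section \ref{S:Lor} for Lorentzian signature. Appendix \ref{A:sums} contains the arithmetic.

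\medskip
{\bf Conventions:} $W$ is the Weyl tensor of type $(3,1)$, and $\fkil(B)$ is the Killing algebra of $B$. Space forms need not be complete. For a nondegenerate subspace $U$, the algebra $\fso(U)$ acts trivially on $U^\perp$. We write $[a,b]$ for an interval of integers.

\section{Subalgebras of orthogonal Lie algebras}\label{S:subalg}

\subsection{Compact subalgebras}
Let $E$ be a Euclidean space of dimension $N$, and let $\fk\subset\fso(E)$ be a subalgebra.

\begin{defn}
A {\em block} of $\fk$ is a subspace $U\subset E$ with $\dim U\geq3$ such that $\fk$ has an ideal $\fs\subset\fso(U)$ equal to $\fso(U)$, to $\fg_2\subset\fso(7)$, or to $\fspin(7)\subset\fso(8)$.
\end{defn}

In each case $\fs$ is self-normalizing in $\fso(U)$, and its group is transitive on orthonormal pairs in $U$. Splitting off blocks one at a time gives
\begin{equation}\label{E:blocks}
E=U_1\oplus\dots\oplus U_t\oplus E',\qquad \fk=\fs_1\oplus\dots\oplus\fs_t\oplus\fk',
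\end{equation}
where $\fk'\subset\fso(E')$ has no block. We put $k_i=\dim U_i$ and $N'=\dim E'$. The following lemma is a variant, valid for all $N$, of the estimates in \cite{HH,Hs}, and it uses the same comparison of dimension with rank.

\begin{lemma}\label{L:block}
{\rm(a)} If $\dim\fk>\half N^2$, then $\fk$ has a block of dimension greater than $N/2$.

{\rm(b)} Suppose that $\fk$ has no block. If $N=6$ and $\dim\fk\geq8$, or if $N=10$ and $\dim\fk\geq23$, then $\fk$ is $\fsu(N/2)$ or $\fu(N/2)$.
\end{lemma}

\begin{proof}
(a) The rank of $\fk$ is at most $l=\half N$. A simple algebra with Coxeter number $h$ has dimension $h+1$ times its rank. So $\fk$ has a simple ideal $\fs$ with $h\geq l$, i.e.\ $N\leq2h+1$. The nontrivial real irreducible representations of dimension at most $2h+1$ are as follows (cf.\ \cite[App.~A]{DT}); there are none for $F_4,E_6,E_7,E_8$.
\[
\begin{array}{c|c|l|l}
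\fs&h&\text{first kind}&\text{second kind}\\ \hline
\fsu(a),\ a\geq2&a&\bbR^3\ (a=2),\ \bbR^6\ (a=4)&\bbC^a;\ \ \bbR^5\ (a=2)\\
\fsp(a),\ a\geq2&2a&\bbR^5\ (a=2)&\bbH^a\\
\fso(a),\ a\geq7&2\lfloor\frac{a-1}2\rfloor&\bbR^a;\ \text{ spinors }\bbR^8\ (a=7,8)&\bbR^{16}\ (a=9)\\
\fg_2&6&\bbR^7&
\end{array}
\]
All have dimension at least $h+1$. Thus $E$ has exactly one nontrivial $\fs$-summand $U$, and $\dim U>N/2$. If $U$ is of the first kind, it is a block.

Otherwise $\dim U\geq2h$. Then $l=h$, $\dim U^\perp\leq1$, and $\fk$ lies in the normalizer of $\fs$ in $\fso(U)$. For $U=\bbC^a$ ($a\geq3$), $\bbR^5$, $\bbH^a$, $\bbR^{16}$, this normalizer has dimension $a^2$, $3$, $2a^2+a+3$, $36$ respectively, which is at most $l^2$. For $U=\bbC^2$, the algebra $\fk\subset\fso(4)$ has dimension greater than $4$. So it is $\fso(4)$, and $U$ is a block.

(b) If $N=6$, then $\fk$ has dimension $8$ or $9$ and rank at most $3$, so it is $\fsu(3)$, $\fu(3)$ or $\fsu(2)^3$. The last is impossible, since $A_3$ has no three mutually orthogonal roots.

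If $N=10$, some simple ideal has $h\geq4$. As there is no block, it is $\fsu(5)$ acting on $\bbC^5$, or $\fsu(4)$ acting on $\bbC^4\oplus\bbR^2$, or $\fsp(2)$ acting on $\bbH^2\oplus\bbR^2$, on $\bbR^5\oplus\bbR^5$, or on itself. In the last four cases the normalizer has dimension $17$, $14$, $11$, $10$, which is too small.
\end{proof}

\begin{cor}\label{C:block}
Let $\fk\subset\fso(N_1)\times\fso(N_2)$ with $\dim\fk>\half{N_1}^2+\binom{N_2}2$. Then $\fk$ has a block in $\bbR^{N_1}$ whose dimension $j$ satisfies $\dim\fk\leq\frac12(N_1+N_2)(\max\{j,N_2\}-1)$.
\end{cor}

\begin{proof}
By Lemma \ref{L:block}, the ideal $\fk\cap\fso(N_1)$ has a block of dimension $j>N_1/2$. It is a block of $\fk$, and $\fk\subset\fso(j)\times\fso(N_1-j)\times\fso(N_2)$.
\end{proof}

\subsection{Isotropy at a regular point}\label{S:iso}
Let $W(x)\neq0$ and $V=T_xM$. Denote by $\fh\subset\ff$ the isotropy algebra of $x$ and by $O=\ff(x)\subset V$ the tangent space to the orbit, so that $d=\dim\fh+\dim O$.

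The isotropy representation $\fh\to\fco(V)$ is injective. This is the prolongation-rigidity of \cite{KT}, and we recall the argument. If $X\in\ff$ has zero $1$-jet at $x$, its $2$-jet is given by a covector $\Upsilon$. Differentiating $L_XW=0$ shows that every map
\[
A_v:z\mapsto\Upsilon(v)z+\Upsilon(z)v-g(v,z)\Upsilon^\sharp
\]
annihilates $W$. Since the identity does not annihilate $W$, the choice $v=\Upsilon^\sharp$ shows that $\Upsilon$ is null. If $v$ is null and $\Upsilon(v)=1$, then $A_v$ is the identity plus a unit boost, and $A_v\cdot W=0$ forces $W(v,\cdot)=0$. If $\Upsilon\neq0$, such $v$ span $V$. Hence $\Upsilon=0$ and $X=0$.

An element $\lambda\,{\rm id}+A$ of $\fh$, with $A$ skew, satisfies $A\cdot W=2\lambda W$. So $\fh$ projects isomorphically to a subalgebra $\bar\fh\subset\fso(V)$, and $\lambda=0$ whenever $A$ has imaginary spectrum.

Call $x$ {\em regular} if $W(x)\neq0$ and $\dim O$ is constant near $x$. Regular points form a dense open subset of $\{W\neq0\}$. Near such a point all fields in $\ff$ are tangent to the foliation by orbits, so
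\begin{equation}\label{E:orbit}
\fh\cdot V\subset O.
\end{equation}
Consequently a block $U_i$ of the isotropy contributes $c_i=\dim\fs_i+k_i$ to $d$. For later use, we record:
\begin{equation}\label{E:contrib}
\begin{array}{c|c|c|c}
\fs_i&\fso(k_i)&\fg_2&\fspin(7)\\ \hline
c_i&T(k_i)&T(6)&T(7)+T(1)\\
c_i+k_i&w(k_i)&T(7)&w(7)+w(1)
\end{array}
\end{equation}

\section{Products with space forms}\label{S:products}

We begin with a standard computation. Let $s_1,\dots,s_k$ be the coordinate functions on the unit sphere $S^{k-1}$. For a connected pseudo-Riemannian manifold $B$, let $P(B)=\{\phi\mid\nabla^2\phi=\phi\,g_B\}$.

\begin{lemma}\label{L:product}
For $k\geq3$, the conformal algebra of $B\times S^{k-1}$ is
\[
\fso(k)\oplus\fkil(B)\oplus(P(B)\otimes\bbR^k),
\]
where $\phi\otimes\bbR^k$ is spanned by the fields $X_a=\phi\nabla s_a-s_a\nabla\phi$. For each $\phi\in P(B)$, the space $\fso(k)\oplus(\phi\otimes\bbR^k)$ is a subalgebra. If $\dim B\geq2$, then after multiplying $g_B$ by a suitable positive constant, $P(B)=0$ and the product is not conformally flat.
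\end{lemma}

\begin{proof}
Let $L_Xg=2\sigma g$ and write $X=X_B+X_S$. The spherical part of the equation says that $X_S$ is conformal on each sphere. So $X_S=K+\sum\phi_a\nabla s_a$ and $\sigma=-\sum\phi_as_a$, where $K:B\to\fso(k)$ and $\phi_a:B\to\bbR$. A nonzero Killing field of the sphere is not a gradient, so the mixed part says that $K$ is constant and $X_B=Y-\sum s_a\nabla\phi_a$ for a vector field $Y$ on $B$. The remaining part says that $Y\in\fkil(B)$ and $\phi_a\in P(B)$.

We have $[X_a,X_b]=(\phi^2-|\nabla\phi|^2)(s_a\nabla s_b-s_b\nabla s_a)$, and the coefficient is constant. Finally, $\phi\in P(B)$ satisfies ${\rm Ric}(\nabla\phi)=(1-\dim B)\nabla\phi$. Rescale $g_B$ so that $1-\dim B$ is not a Ricci eigenvalue at some point. Then $\phi$ vanishes near that point, hence everywhere. Moreover $B$ does not have constant curvature $-1$, so the product is not conformally flat.
\end{proof}

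\begin{prop}\label{P:split}
Let $U\subset T_xM$ be spacelike of dimension $k\geq3$. Suppose that a Lie algebra of local conformal fields vanishing at $x$ acts faithfully on $T_xM$ as $\fs=\fso(U)$, $\fg_2$ or $\fspin(7)\subset\fso(U)$. Suppose also that some local conformal field has a nonzero value in $U$. Then near $x$, the class $[g]$ contains the product of a $k$-dimensional Riemannian space form and another metric.
\end{prop}

\begin{proof}
The normal Cartan connection, evaluated at a point over $x$, embeds $\fs$ in $\fco(V)\ltimes V^*$. By the Levi--Malcev theorem we may choose that point so that the image lies in $\fso(V)$. In the associated normal coordinates \cite{CS}, $\fs$ acts linearly. Average $g$ over the corresponding compact group.

Off the axis $U^\perp$, an invariant neighbourhood of $x$ has the form $B\times S^{k-1}$. Each stabilizer acts trivially on the tangent space of $B$ and irreducibly on that of the sphere. Hence $g$ is a warped product with round fibres. In particular, it is ${\rm O}(k)$-invariant and conformal off the axis to a product as in Lemma \ref{L:product}.

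The conformal algebra of the neighbourhood is an ${\rm O}(k)$-submodule of the algebra in that lemma, and evaluation at $x$ is equivariant. So it contains some $\phi\otimes\bbR^k$ which evaluates onto $U$. At the points of the axis near $x$, the algebra $\fq=\fso(k)\oplus(\phi\otimes\bbR^k)$ has isotropy $\fso(k)$ and orbits transverse to the axis. A neighbourhood of $x$ is therefore the product of the axis and a local homogeneous space of $(\fq,\fso(k))$, with $\fq$ acting on the second factor. This factor has an invariant metric $g_1$, which has constant curvature by isotropy.

Along the axis, $\fso(k)$-invariance gives $g=g_0+f^2g_1$, where $g_0$ and $f$ are defined on the axis. By $\fq$-invariance, $[g]$ contains $f^{-2}g_0+g_1$ on the whole neighbourhood.
\end{proof}

\section{The Riemannian case}\label{S:Riem}

Here $\fh\subset\fso(V)$, and $\ff$ consists of Killing fields of the metric $\hat g=|W|_g\,g$ on $\{W\neq0\}$ \cite{Nag}.

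Theorem \ref{T:split} follows at once. Since $\fT(n)=\half n^2+n$, Lemma \ref{L:block} gives a block of dimension greater than $n/2$ at every regular point, and Proposition \ref{P:split} applies by \eqref{E:orbit}. In the interior of $\{W=0\}$ the class locally contains a flat metric, which is also a product.

For the other two theorems, we must control the zeros of $W$.

\begin{lemma}\label{L:trans}
If $\ff$ is transitive at one point where $W\neq0$, then $\ff$ is transitive everywhere and $W$ has no zeros.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of the open set where $W\neq0$ and $\ff$ is transitive. If $\Omega\neq M$, take a smooth curve $\gamma:[0,1]\to M$ which first leaves $\Omega$ at time $1$. Its $\hat g$-length is finite.

For $z\in\Omega$, define a norm on $\ff$ by $\|X\|_z^2=|X(z)|^2_{\hat g}+|\hat\nabla X(z)|_{\hat g}^2$. By local homogeneity, the curvature of $\hat g$ has constant norm. Also, there is a constant $C$ such that each $v\in T_z\Omega$ equals $X(z)$ for some $X\in\ff$ with $\|X\|_z\leq C|v|_{\hat g}$. The Killing transport equation and Gronwall's inequality show that the norms $\|\cdot\|_{\gamma(s)}$, $s<1$, are uniformly equivalent to a fixed norm $\|\cdot\|$. The fields in $\ff$ are smooth along the compact curve $\gamma$. Hence for such $v$ and $X$ along $\gamma$,
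\[
|v|_g\leq C'\|X\|\leq C''|W|_g^{1/2}|v|_g.
\]
So $|W|_g$ is bounded below, and the evaluation maps have uniformly bounded right inverses. Thus $\gamma(1)\in\Omega$, a contradiction.
\end{proof}

\subsection{Restrictions on the dimension}
At a regular point, decompose $\fk=\fh$ as in \eqref{E:blocks}. By \eqref{E:orbit} and Lemma \ref{L:block},
\[
d=\sum_ic_i+e,\qquad e=\dim\fk'+\dim(O\cap E')\leq\half{N'}^2+N'.
\]
By \eqref{E:contrib} and Lemma \ref{L:R}, we have $d\in\cR(n)$ unless $(N',e)=(6,14)$ or $(10,33)$. In these cases Lemma \ref{L:block}(b) applies to $\fk'$, and then $E'\subset O$. For $N'=10$ this gives $e\geq34$, which is impossible. For $N'=6$ it gives $\fk'=\fsu(3)$, which we now exclude.

\begin{lemma}
The case $N'=6$, $\fk'=\fsu(3)$ does not occur.
\end{lemma}

\begin{proof}
Here $O=V$, so Lemma \ref{L:trans} applies. The second fundamental forms of the invariant distributions given by $E'$ and $E'^\perp$ are $\fh$-invariant. They vanish, since $\fh$ is a direct sum of two algebras acting separately on these spaces without fixed vectors. So $\hat g$ is locally a product $M_0^6\times M_1$, and $\ff$ preserves the splitting.

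The ideal $\ff_0=\ff\cap\fkil(M_0)$ has isotropy $\fsu(3)$. It contains $[\fsu(3),\ff]$, so it is transitive on $M_0$, and $\ff_0=\fsu(3)\oplus\bbC^3$ as a module. Its only possible nonzero proper ideal is $\bbC^3$. If $\bbC^3$ is an ideal, it is abelian or semisimple by irreducibility, and it is not semisimple since it admits $\fsu(3)$ as derivations. Otherwise $\ff_0$ is simple of dimension $14$ and contains $\fsu(3)$, so it is the compact $\fg_2$. Accordingly $M_0$ is flat or locally a round sphere.

The local Killing fields of the factor tangent to $\ff_0$ thus form a locally constant sheaf on $M$, with stalk $\fso(6)\ltimes\bbR^6$ or $\fso(7)$. Its monodromy acts by automorphisms fixing $\ff_0$ pointwise. For $\fso(7)$ these are trivial, since $G_2$ has trivial centralizer in ${\rm SO}(7)$. An automorphism of $\fso(6)\ltimes\bbR^6$ fixing $\bbR^6$ pointwise has the form $A\mapsto A+Av$ on $\fso(6)$, by Whitehead's lemma, and it fixes $\fsu(3)$ only if $v=0$. So all sections of the sheaf are global, and $\fso(E')\subset\fh$, a contradiction.
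\end{proof}

Next suppose that $(n,d)=(4,7)$. The standard $\fso(3)\subset\fso(4)$ annihilates no nonzero Weyl tensor \cite[App.~B]{DT}. So $\fh$, having dimension at least $3$, is $\fsu(2)$ or $\fu(2)$. By \eqref{E:orbit}, $O=V$, and hence $\ff=\fsu(2)\oplus\bbC^2$ as a module. No semisimple Lie algebra has dimension $7$, so $\bbC^2$ is the radical. It is abelian by irreducibility, so $\hat g$ is flat, a contradiction. This proves the necessity of the Riemannian condition in Theorem \ref{T:dims}.

\subsection{Realization}\label{S:Rreal}
Let $d\in\cR(n)$ with $d\leq\fS(n)$ and $(n,d)\neq(4,7)$. We construct a simply connected analytic example.

View an expression for $d$ as a list of factors $\bbR$, $S^m$ ($m\geq2$), $\CP^2$, $\CP^5$, of total dimension $n-r$, whose Killing algebras have total dimension $d$. If some $m\geq n-1$, then $d\leq\fS(n)$ forces $(n,d)=(4,6)$ or $(6,15)$. These are realized by $S^2\times S^2$ and $\CP^3$. So assume that all $m\leq n-2$.

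If there is no sphere, but there is a projective space together with a line or with $r\geq1$, create a sphere by using one of
\[
8=T(3)+1+1,\quad 8+1=T(3)+T(2),\quad 35=T(7)+T(3)+1,\quad 35+1=T(8).
\]
Then replace triples of lines by copies of $S^2$ until at most two lines remain. Four cases are left.

(1) {\em $r=0$, with at most one line.} The product of the factors is a symmetric space which is not conformally flat. So $|W|$ is a nonzero constant, and the conformal algebra is the Killing algebra, of dimension $d$.

(2) {\em $r=0$, with two lines and a sphere $S^m$.} Replace these three factors by the homogeneous metric $dt^2+e^{2t}|dx|^2+e^{4t}dy^2$, where $x\in\bbR^m$. Its Ricci eigenvalues $-(m+4)$, $-(m+2)$, $-2(m+2)$ are distinct, so its isotropy is $\fso(m)$ and it has $T(m)+2$ Killing fields. It is not conformally flat, since its sectional curvatures satisfy $K_{x_1x_2}+K_{ty}=-5\neq-3=K_{x_1t}+K_{x_2y}$. Conclude as in (1).

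(3) {\em $r\geq1$, with a sphere $S^m$.} For any nonempty list of connected Riemannian manifolds $(B_i,g_i)$, $i=1,2,\dots$, the metric
\[
dt^2+\textstyle\sum_ie^{2it^2}g_i
\]
has Killing algebra $\bigoplus_i\fkil(B_i)$. Indeed, $\partial_t$ is a Ricci eigenvector with eigenvalue $-\sum_i(2i+4i^2t^2)\dim B_i$. So a Killing field preserves $t$, commutes with $\partial_t$, and therefore preserves each $g_i$.

Apply this construction $r$ times in succession, starting from the factors other than $S^m$. If there are none, apply it $r-2$ times, starting from an analytic disc without Killing fields. We obtain $B^{n-m}$ with $\dim\fkil(B)=d-T(m)$. After rescaling $B$, the product $B\times S^m$ is the required example by Lemma \ref{L:product}.

(4) {\em $d\leq2$.} Conformal fields are the parallel sections of a natural linear connection. For an analytic metric, their germs at $0$ form the common kernel of the curvature of this connection and its derivatives at $0$. For a given metric finitely many of these equations suffice, and their coefficients are rational in a finite jet of the metric.

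In Section \ref{S:Lreal}(2), with $t=0$, we give analytic Lorentzian metrics that are independent of $d=1,2$ coordinates and have exactly $d$ symmetries. Among jets of metrics independent of those coordinates, the condition that the finite system have kernel of dimension at most $d$ is therefore nonempty and Zariski open. It holds for some positive definite jet, whose Taylor polynomial gives an example on a small ball. For $d=0$ we use that a generic finite jet of sufficiently high order admits no local conformal field \cite[Thm.~7.4]{BCS}. The same argument then gives polynomial examples in every signature.

This completes the proof of Theorem \ref{T:dims} in the Riemannian case.

\subsection{Submaximal models}
By \cite[Thm.~1.3]{DT}, a subalgebra of $\fso(n)$ annihilating a nonzero Weyl tensor has dimension at most $\fS(n)-n$. Equality holds only for $\fso(2)\times\fso(n-2)$ with $n\neq4,6$, for $\fu(n/2)$ with $n=4,6,8$, and for $\fu(2)$ with $n=5$. So if $d=\fS(n)$, then $\fh$ is one of these, and by Lemma \ref{L:trans} the metric $\hat g$ is defined and locally homogeneous on all of $M$.

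For $\fso(2)\times\fso(n-2)$, the two invariant distributions are parallel as above, and both factors have constant curvature. This gives (1a). For $\fu(n/2)$, the isotropy group contains $-{\rm id}$. So the invariant almost complex structure is parallel, and the holomorphic sectional curvature is constant. This gives (1b).

For $\fu(2)\subset\fso(5)$, there are an invariant unit vector field $\xi$, its dual form $\eta$, and an invariant Hermitian form $\omega$ on $\ker\eta$. Invariance gives $d\eta=c\,\omega$, $L_\xi\hat g=s(\hat g-\eta^2)$ and $L_\xi\omega=s\,\omega$, with $c,s$ constant. As $L_\xi d\eta=0$, we have $cs=0$. If $s\neq0$, the flow of $\xi$ rescales the leaves of $\ker\eta$, which are mutually locally isometric. So they are flat and $\hat g$ is hyperbolic, which is excluded. Hence $\xi$ is Killing. The local quotient by $\xi$ has isotropy containing $\fu(2)$, so it is a complex space form. This gives (1c).

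Conversely, these metrics have at least $\fS(n)$ local Killing fields. In (1c) these are $\xi$ and the lifts of the eight holomorphic Killing fields of the base.

\section{The Lorentzian case}\label{S:Lor}

The only irreducible subalgebra of $\fso(1,m-1)$, $m\geq3$, is the whole algebra \cite{DO}. If $\bar\fh$ preserves no null line, all its invariant subspaces are nondegenerate. Hence there are two types of regular points.

\smallskip
{\em Reductive type.} Here $\bar\fh=\fso(L)\times\fk$, where $L$ is a timelike line or a Lorentzian subspace of dimension at least $3$, and $\fk\subset\fso(E)$ with $E=L^\perp$.

\smallskip
{\em Parabolic type.} Here $\bar\fh$ lies in the stabilizer $(\bbR\times\fso(E))\ltimes\fn$ of a null line $\ell$, where $E=\ell^\perp/\ell$ and $\fn\cong E$ consists of the null rotations. Put $\fa=\bar\fh\cap\fn$. Let $\fk\subset\fso(E)$ be the image of the annihilator of $\ell$ in $\bar\fh$, and let $b\in\{0,1\}$ be the codimension of that annihilator. Then $\fk$ preserves $\fa$, and
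\begin{equation}\label{E:dimh}
\dim\fh=\dim\fk+\dim\fa+b.
\end{equation}
By the Levi--Malcev theorem, we may realize $E$ as a subspace of $\ell^\perp$ in such a way that $[\fk,\fk]\subset\fh$.

\smallskip
In both types, every block of $\fk$ lies in $O$ and satisfies the hypotheses of Proposition \ref{P:split}.

\subsection{Plane waves}
Consider a pp-wave
\begin{equation}\label{E:pp}
g=2\,du\,dv+H(u,y)\,du^2+|dy|^2,\qquad y\in\bbR^{n-2}.
\end{equation}
Its curvature is given by the Hessian of $H$ in $y$, and $W$ by the trace-free part of that Hessian. If $W\neq0$ on a dense set, every conformal field preserves the line field $\bbR\partial_v$, which is the only null line in the kernel of $W$. The same holds for Killing fields if the curvature is nonzero on a dense set.

We recall how to find such fields (cf.\ \cite{KeT,HS}). Write $X=\xi(u)\partial_u+Y(u,y)\cdot\partial_y+\eta\,\partial_v$. The $dy\,dy$, $du\,dy$ and $du\,dv$ components of $L_Xg=2\sigma g$ give $\sigma=\sigma(u)$ and
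\[
Y=\sigma y+Fy+p(u),\qquad \eta=(2\sigma-\xi')v-\tfrac12\sigma'|y|^2-\langle p',y\rangle+q(u),
\]
with $F$ constant and skew. The $du^2$ component says that $2\sigma-\xi'$ is constant and that
\begin{equation}\label{E:ckv}
\xi H_u+Y\cdot\partial_yH+2(\xi'-\sigma)H=\sigma''|y|^2+2\langle p'',y\rangle-2q'.
\end{equation}
For a {\em plane wave}, $H=\langle\Lambda(u)y,y\rangle$ with $\Lambda$ symmetric, this becomes
\begin{equation}\label{E:pw}
\xi\Lambda'+2\xi'\Lambda+[\Lambda,F]=\sigma''\,{\rm id},\qquad p''=\Lambda p,\qquad q'=0.
\end{equation}
In particular, every plane wave has the homothety $2v\partial_v+y\cdot\partial_y$.

The next lemma recognizes plane waves without assuming homogeneity. The idea of grading $\ff$ by a boost in the isotropy is used for homogeneous spaces in \cite{AG,LMZ}.

\begin{lemma}\label{L:wave}
Let $\Omega\neq\emptyset$ be an open set of regular points of parabolic type, with $\fa=\fn$ at each of them. Then the formula
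\begin{equation}\label{E:theta}
\theta(z)^4=\operatorname{tr}\big((W(\cdot,z)z)^2\big)
\end{equation}
defines, up to sign, an $\ff$-invariant $1$-form $\theta$ on $\Omega$ with kernel $\ell^\perp$. Moreover, there is a point $x\in\Omega$ such that either
\begin{enumerate}
\item[(i)] at $x$, we have $b=0$ and $\fk$ annihilates a nonzero vector of $E$; or
\item[(ii)] near $x$, the class $[g]$ contains a plane wave with $x$ as origin.
\end{enumerate}
At every point of $\Omega$ where $b=1$, statement {\rm(ii)} holds with $\theta=du$.
\end{lemma}

\begin{proof}
The $\fn$-invariants of an irreducible $\fso(V)$-module form its top boost weight space. Let $\theta$ be a covector with kernel $\ell^\perp$, and let $e^i$ be an orthonormal coframe of $E$. Then the $\fn$-invariant covectors are the multiples of $\theta$, and the invariant bilinear forms are
\[
\alpha g+\beta\theta^2+\theta\wedge\gamma,\qquad\gamma\in E^*.
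\]
The invariant curvature tensors are sums of a tensor of constant curvature and a tensor
\begin{equation}\label{E:typeN}
\textstyle\sum\Lambda_{ij}(\theta\wedge e^i)(\theta\wedge e^j).
\end{equation}
So $W$ has the form \eqref{E:typeN} with $\Lambda\neq0$ trace-free. The right side of \eqref{E:theta} is then a positive multiple of $|\Lambda|^2\theta(z)^4$. It is conformally invariant, which proves the first claim.

We next find a local metric in $[g]$ for which $\ff$ acts by homotheties. If $b=0$ throughout $\Omega$, the isotropy algebras act trivially on the bundle of scales. The orbits of $\ff$ in that bundle then have the same constant dimension as those in $\Omega$. The orbits through a section over a transversal sweep out an $\ff$-invariant metric.

Otherwise, let $x$ be a point with $b=1$; this is an open condition on regular points. Since $\fh$ annihilates $\theta$, it contains an element $D$ whose eigenvalues on $V/\ell^\perp$, $E$, $\ell$ have real parts $0,1,2$. On $\fh$, the eigenvalues of ${\rm ad}\,D$ have real parts $0,1$. Also $\ff/\fh=O\supset\fn\cdot V=\ell^\perp$. So the real parts define a grading $\ff=\ff_0\oplus\ff_1\oplus\ff_2$, in which $\ff_2=\bbR Z$ is an ideal with $Z(x)\neq0$. At each nearby point the line spanned by $Z$ is invariant under the isotropy, so it equals $\ell$. Normalize $g$ by $g(Z,\cdot)=\theta$, changing the sign of $Z$ if necessary. Then $\ff$ acts by homotheties, and $Z$ is Killing.

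In both cases $\ff$ preserves the Levi-Civita connection, and $\nabla\theta$, $R$, $\nabla R$ are $\fn$-invariant. Since $\theta$ is null, we get $\nabla\theta=\beta\theta^2+\theta\wedge\gamma$. The isotropy annihilates $\theta\wedge\gamma$. At a point where $\gamma\neq0$, this excludes an element $D$ as above, and (i) holds there.

Suppose that $\gamma\equiv0$. The function $\beta$ is invariant, so $d\beta$ is proportional to the closed form $\theta$. Hence a functional multiple of $\theta$ is parallel. When $b=1$, the form $\theta$ itself is parallel, as $Z$ is Killing. It follows that $R$ has no constant curvature part, so it has the form \eqref{E:typeN}. Tensors of this form constitute a parallel subbundle, so $\fn$ annihilates every $\nabla_zR$. For $A\in\fn$, invariance now gives $\nabla_{Az}R=A\cdot\nabla_zR=0$. Thus $R(z,z')=0$ and $\nabla_zR=0$ for all $z,z'\in\ell^\perp$. A metric with a parallel null vector field and these two properties is a plane wave, in coordinates centred at any given point in which that field is $\partial_v$ \cite[\S3]{GL}.
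\end{proof}

We note a consequence of (ii). The form $\theta$ is a function of $u$ times $du$. It is closed and invariant, so $\theta(X)$ is constant for $X\in\ff$. Hence $\xi\equiv0$ for $X\in\fh$, and by \eqref{E:pw} the algebra $\fk$ commutes with every $\Lambda(u)$. The symmetric maps $\Lambda(u)$ are then scalar on each irreducible summand of multiplicity one. Therefore:
\begin{equation}\label{E:upgrade}
\parbox{0.8\textwidth}{\em In case {\rm(ii)}, if $U\subset E$ is an irreducible $\fk$-module of multiplicity one, then $\fso(U)$ acts by local symmetries fixing $x$.}
\end{equation}

\subsection{Restrictions on the dimension}
Let $0<d\leq\fS(n)$. We use the set $\cR^+(n)\supset\cR(n)$ of Appendix \ref{A:sums}. First note that $d\in\cR^+(n)$ implies $d\in\cL^\circ(n-2)$. Indeed, by Lemma \ref{L:L}(a) only $T(n-1)$ and $T(n)$ need checking. They exceed $\fS(n)$ except for
\begin{equation}\label{E:small}
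6=2w(1)+2\quad(n=4),\qquad 10=w(2)+w(1)+3\quad(n=5).
\end{equation}

Decompose $\fk$ as in \eqref{E:blocks} at a regular point. For reductive type, $L$ contributes $T(\dim L)$ to $d$, or possibly $0$ if it is a line. The blocks contribute $\sum c_i$, and the remainder is at most $\half{N'}^2+N'$. So $d\in\cR^+(n)$ by Lemma \ref{L:R}.

For parabolic type, $\fa$ is the sum of some of the blocks and of $\fa'=\fa\cap E'$. Also $O=O'\oplus\bigoplus_iU_i$, where $O'$ is orthogonal to the blocks. By \eqref{E:dimh},
\[
d=\sum_{U_i\subset\fa}(c_i+k_i)+\sum_{U_i\not\subset\fa}c_i+e,
\]
where
\[
e=\dim\fk'+\dim\fa'+b+\dim O'\leq\half{N'}^2+2N'+3.
\]
If $\fa\neq0$, then $\ell\subset O'$ by \eqref{E:orbit}. So $e=0$ implies $\fa=0$ and $d\in\cR(n)$. If $e\geq1$, then $e\in\cL(N')$ by Lemma \ref{L:L}(b), and $d\in\cL(n-2)$ by \eqref{E:contrib} and \eqref{E:rules}. This proves necessity in the smooth case.

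Now let $M$ be analytic and simply connected, and suppose that $d\notin\cL^\circ(n-2)$. The same lemma and rules show that every regular point has parabolic type, that all blocks lie in $\fa$, and that $(N',e)$ is $(0,1)$ or $(4,15)$. In the first case $b=0$. In the second, $\fa'=E'$ and $\dim\fk'=4$, so $\fk'=\fu(2)$.

In both cases $\fa=\fn$ and $\fk$ fixes no nonzero vector. So Lemma \ref{L:wave}(ii) holds at some point, and all local symmetries there belong to $\ff$. The homothety of the plane wave gives $b=1$, which excludes the first case. By \eqref{E:upgrade} the second case would give $\fso(E')\subset\fk'$, so it is excluded too.

\subsection{Realization}\label{S:Lreal}
The value $d=0$ was treated in Section \ref{S:Rreal}(4). Let
\[
d=\textstyle\sum_{i=1}^tw(k_i)+\epsilon\leq\fS(n),\qquad r=n-2-\sum_ik_i\geq0.
\]
In \eqref{E:pp}, write $y=(y_1,\dots,y_t,z)$ with $y_i\in\bbR^{k_i}$ and $z\in\bbR^r$. Let $H_0=\sum\lambda_i|y_i|^2$, with the $\lambda_i$ distinct and nonzero. The equations $[\Lambda,F]=0$ and $p''=\Lambda p$ for $H_0$ in the variables $y_i$ have $\sum\big(\binom{k_i}2+2k_i\big)=\sum w(k_i)$ independent solutions. Let $\tau\in\{0,1\}$.

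(1) {\em $r=0$.} If $t=1$, then $(n,d)$ is $(4,6)$, $(4,7)$ or $(5,10)$. By \eqref{E:small} and $7=2w(1)+3$, we may therefore assume $t\geq2$. Take $H=H_0+\tau u|y|^2$. Pairing \eqref{E:pw} with the trace-free part of $\Lambda$ gives $\xi'=0$, so $\sigma$ is constant. Its trace then gives $\tau\xi=0$, and so $[\Lambda,F]=0$. The constants $q,\sigma,\xi$ account for $\epsilon=3-\tau$.

For $\epsilon=1$, take $\tau=1$ and divide by $v\mapsto v+1$. Exactly the fields with $\sigma=0$ descend. This is our only example that is not simply connected.

(2) {\em $r\geq1$ and $\epsilon\leq2$.} Take $H=H_0+\sum_{j=1}^r\exp(z_j^2+\tau u^2)$. The exponentials and $1$ are linearly independent over the polynomials in $y$. So \eqref{E:ckv} gives
\[
z_jY^{z_j}+\tau u\xi+\xi'-\sigma=0\qquad(1\leq j\leq r).
\]
Hence $Y^{z_j}=0$, which forces $\sigma=0$ and makes $\xi'$ constant. Then $\xi'=\tau\xi=0$. What remains of \eqref{E:ckv} is $[\Lambda,F]=0$, $p''=\Lambda p$ and $q'=0$ in the variables $y_i$. This realizes $\epsilon=2-\tau$.

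(3) {\em $r\geq2$ and $\epsilon=3$.} Since $3=w(1)+1$, this reduces to (2).

(4) {\em $r=1$ and $\epsilon=3$.} If $t=1$, take $H=e^z$. The coefficient of $e^z$ in \eqref{E:ckv} gives $\sigma=0$, $\xi''=0$ and $Y^z=-2\xi'$. The rest gives $p''=0$ and $q'=0$. So the symmetry dimension is $w(n-3)+3$.

If $t\geq2$, let $B$ be the plane wave with $H=\sum_{i\geq2}\lambda_i|y_i|^2$ in the variables $y_2,\dots,y_t$. Setting $\sigma=0$ in \eqref{E:pw} and pairing with $\Lambda$ gives $\xi'=0$. So $\dim\fkil(B)=\sum_{i\geq2}w(k_i)+2$. Since $T(k_1+1)=w(k_1)+1$, Lemma \ref{L:product} shows that $B\times S^{k_1+1}$, suitably scaled, realizes $d$.

All these examples are analytic and not conformally flat. Theorem \ref{T:dims} is proved.

\subsection{Splitting above the threshold}
Write $n=2l+1+\delta$ with $\delta\in\{0,1\}$ and $l\geq3$. If $d>\fT(n)$, then $\dim\fh\geq l^2+1+\delta$ at every point. The conclusion of Theorem \ref{T:split} is an open condition, and it holds in the interior of $\{W=0\}$. So it suffices to find, in each nonempty open set $\Omega$ of regular points, one point where Proposition \ref{P:split} applies with $\dim U\geq l$.

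\smallskip
{\em Case 1: $\Omega$ contains a point of reductive type.} Let $m=\dim L$. If $m=1$, apply Lemma \ref{L:block} to $\fk\subset\fso(n-1)$. If $m>l$, take for $U$ a spacelike hyperplane of $L$. If $3\leq m\leq l$, then
\[
\frac{(n-m)^2}4+\binom m2=l^2+\delta-(m-1-\delta)\Big(l-\frac{3m-1+\delta}4\Big)<\dim\fh.
\]
So Corollary \ref{C:block} applies to the compact algebra $\fk\times\fso(m)$, which has the same dimension as $\fh$. The resulting block has dimension greater than $l$, since otherwise $\dim\fh\leq\frac12n(l-1)<l^2$.

\smallskip
{\em Case 2: $\Omega$ contains a point of parabolic type with $a=\dim\fa<n-2$.} By \eqref{E:dimh}, $\dim\fk\geq l^2+\delta-a$. If $\delta=0$, then $\fk\subset\fso(2l-1)$ has dimension greater than $(l-1)^2$. If $\delta=1$ and $a=0$, then $\fk\subset\fso(2l)$ has dimension greater than $l^2$. In both situations Lemma \ref{L:block} gives a block of dimension at least $l$.

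Let $\delta=1$ and $a>0$, and let $N_1\geq N_2$ be the numbers $a$ and $2l-a$ in decreasing order. Then $\fk\subset\fso(N_1)\times\fso(N_2)$ and
\[
\dim\fk>l^2-N_1\geq\half{N_1}^2+\tbinom{N_2}2.
\]
The second inequality is an equality for $N_2=1$. For $N_2\geq2$ it follows from
\[
l^2-N_1-\tfrac14N_1^2-\tbinom{N_2}2=\tfrac14(N_2-2)(2N_1-N_2).
\]
We cannot have $N_2=l$, since then $\dim\fk>2\binom l2$. So the block given by Corollary \ref{C:block} has dimension at least $l$, because otherwise $\dim\fk\leq l(l-2)<l^2-N_1$.

\smallskip
{\em Case 3: $\fa=\fn$ throughout $\Omega$.} Now $\dim\fk\geq(l-1)^2+1-b$. Take a point as in Lemma \ref{L:wave}. In case (i), $\fk\subset\fso(2l-1)$ has dimension greater than $(l-1)^2$, and Lemma \ref{L:block} applies.

In case (ii), $E$ has an irreducible summand $U$ of dimension at least $l$, since otherwise $\dim\fk\leq l(l-2)$. It has multiplicity one, since otherwise $E=U\oplus U$ and $\dim\fk\leq\binom l2<(l-1)^2$. As $U\subset\ell^\perp\subset O$, Proposition \ref{P:split} applies by \eqref{E:upgrade}. Theorem \ref{T:split} is proved.

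\subsection{Submaximal models}
By \cite[Thm.~1.3]{DT}, a subalgebra of $\fso(1,n-1)$ preserving a nonzero Weyl tensor up to scale has dimension at most $\fS(n)-n$, with equality only for $(\bbR\times\fso(n-3))\ltimes\fn$. Let $d=\fS(n)$. Then at every point where $W\neq0$, the algebra $\ff$ is transitive, $\fa=\fn$, $b=1$ and $\fk=\fso(n-3)$. By Lemma \ref{L:wave}, near each such point $[g]$ contains a plane wave with $\theta=du$.

For $X\in\ff$, the function $\operatorname{tr}((W(\cdot,X)X)^2)$ is smooth on $M$. On each component of $\{W\neq0\}$ it equals the constant $\theta(X)^4$, which is nonzero for a suitable $X$. So the component is closed, and $W$ vanishes nowhere.

Taking $X$ with $\xi=1$ in \eqref{E:pw} gives $\Lambda'=[F,\Lambda]$, i.e.\ $\Lambda(u)=e^{uF}\Lambda(0)e^{-uF}$. This is (2b) when $n=4$. For $n\geq5$, the matrix $\Lambda(u)$ commutes with $\fso(n-3)$ and has constant eigenvalues, which gives (2a). Conversely, \eqref{E:pw} exhibits $w(n-3)+w(1)+3=\fS(n)$ symmetries of each model.

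Finally, in (2a) the only symmetries everywhere tangent to $\ell$ are the constant multiples of $\partial_v$, and $g(\partial_v,\cdot)$ is a constant multiple of $\theta$. So a local conformal equivalence between two such models is a homothety. It preserves the curvature, and hence $(\alpha,\beta)$ up to a positive factor. Every positive factor is obtained by rescaling $u$ and $v$. Theorem \ref{T:models} is proved.

\appendix

\section{Sums of triangular numbers}\label{A:sums}

In the definition of $\cR(N)$, say that the summands $T(m)$, $8$, $35$ have {\em sizes} $m$, $4$, $10$. Define $\cR^+(N)$ by also allowing the summands $14$ and $33$, of sizes $6$ and $10$.

\begin{lemma}\label{L:R}
If $0\leq e\leq\half N^2+N$, then $e\in\cR^+(N)$. Moreover, $e\in\cR(N)$ unless $(N,e)=(6,14)$ or $(10,33)$.
\end{lemma}

\begin{proof}
We find numbers $\rho(N)$ with $[0,\rho(N)]\subset\cR(N)$, starting from $\rho=0,1,3,4$ for $N=0,1,2,3$. If $m-1\leq\rho(N-m+1)$, then $\cR(N)$ contains $[T(j),T(j)+j]$ for all $j<m$. So we may take $\rho(N)=T(m)+\rho(N-m)$. This gives:
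\[
\setlength\arraycolsep{4pt}
\begin{array}{c|cccccccccccccccc}
N&4&5&6&7&8&9&10&11&12&14&16&18&20&22&24&26\\ \hline
m&3&4&4&5&5&6&7&8&9&10&12&13&14&16&17&18\\
\rho&8^*&11&13&18&24^*&25&32&40&49&63&86&102&120^*&149&171&195
\end{array}
\]
The starred entries also use the summand $8$ for $N=4$, the values $2T(4)$ and $T(6)+[0,3]$ for $N=8$, and the values $T(13)+T(7)$ and $T(15)$ for $N=20$. In addition, $15=T(5)\in\cR(6)$, while $34=T(7)+T(3)$ and $35$ lie in $\cR(10)$. For odd $N\geq13$, the claim follows from that for $N-1$ by adding $T(1)$. This settles $N\leq26$.

Let $N\geq27$ and $e>0$. Choose $m$ with $T(m)\leq e\leq T(m)+m$, and put $r=N-m\geq0$. It suffices to show that $[0,m]\subset\cR(r)$. The inequality $T(m)\leq N^2/4+N$ reads
\[
(m-r-1)^2\leq2r^2+6r+1.
\]
For $r\leq7$ it gives $m\leq19$, contrary to $N\geq27$. For $r=8,9,10$ it gives $m\leq22,24,27$, so $m\leq\rho(r)$. For $r\geq11$ it gives $m\leq3(r+1)\leq\half r^2+r$, and we conclude by induction.
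\end{proof}

Since $\cL^\circ(1)=[1,5]$, $\cL^\circ(2)=[1,8]$ and $T(m)=w(m-1)+1$, we have the rules
\begin{equation}\label{E:rules}
\begin{gathered}
w(k)+\cL(N)\subset\cL(N+k),\qquad w(k)+\cL^\circ(N)\subset\cL^\circ(N+k),\\
[0,2]+\cL(N)\subset\cL^\circ(N+1),\qquad T(m)+\cL(N)\subset\cL^\circ(N+m),\\
\cL(N_1)+\cL(N_2)\subset\cL^\circ(N_1+N_2+2).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:L}
{\rm(a)} $\cR^+(N+2)\setminus\{0,T(N+1),T(N+2)\}\subset\cL^\circ(N)$.

{\rm(b)} If $1\leq e\leq\half N^2+2N+3$, then $e\in\cL(N)$. Moreover, $e\in\cL^\circ(N)$ unless $(N,e)=(0,1)$ or $(4,15)$.
\end{lemma}

\begin{proof}
(a) Each of the following, of size $s$ say, lies in $\cL^\circ(s-2)$:
\begin{gather*}
8=w(2)+3,\qquad14=w(3)+w(1)+3,\qquad33=w(6)+2w(1)+2,\\
35=w(6)+w(2)+3,\qquad T(m_1)+T(m_2)=w(m_1-1)+w(m_2-1)+2.
\end{gather*}
By \eqref{E:rules}, this property persists when further summands are added. The remaining case is a single $T(m)$ with $m\leq N$, which lies in $\cL(m-1)\subset\cL^\circ(N)$.

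(b) For even $N$, the upper bound equals $(N+2)^2/4+(N+2)$. By (a) and Lemma \ref{L:R}, only $e=T(N+1)$ and $e=T(N+2)$ need checking. Within the bound, these are $(N,e)=(0,1),(0,3),(2,6),(4,15)$. The middle two values lie in $\cL^\circ(N)$, and the other two equal $w(N)+1\in\cL(N)$. For odd $N$, the bound exceeds that for $N-1$ by $2$, and \eqref{E:rules} applies.
\end{proof}

\end{document}
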